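\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\GG}{\mathbf G}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\lam}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title[Projective modules for Chevalley groups]{On the dimensions of projective indecomposable modules for Chevalley groups in defining characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a Chevalley group, possibly twisted but not of Suzuki or Ree type, over a field of order $q$ and characteristic $p$. We determine the dimension of every $p$-modular projective indecomposable module of $G$, divided by $|G|_p$, up to a power that depends only on $p$. For the projective cover of $L(\lam)$ this quotient lies between $D^\delta$ and $D$, where $D=\dim L((q-1)\rho-\lam)$ and $\delta=\delta(p)>0$, with the known exceptions in which the quotient is $1$. In particular, the projective cover of the trivial module has dimension at least $|G|_p^{1+\delta}$.
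\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a Chevalley group in defining characteristic $p$. By this we mean that $G=\GG^F$, where $\GG$ is a simple simply connected algebraic group and $F$ is the Frobenius map of a structure over the field of $q=p^r$ elements. Twisted groups are thus included, but the Suzuki and Ree groups are not. Let $\ell$ be the rank of $\GG$ and $N$ the number of positive roots, so that $|G|_p=q^N$. The simple $p$-modular modules $L(\lam)$ of $G$ are labelled by the set $X_q$ of $q$-restricted weights. Let $P(\lam)$ be the projective cover of $L(\lam)$, and set
$$c(\lam)=\dim P(\lam)/|G|_p .$$
This is a positive integer. It equals $1$ for the Steinberg module $St=L(\si)$, where $\si=(q-1)\rho$. To determine, or at least to estimate, the numbers $c(\lam)$ is an old problem; see \cite[Chapters 9 and 10]{Hu} and the introduction of \cite{Z}.

Most of the general results concern the smallest values. Malle and Weigel \cite{MW} and Zalesski \cite[Theorem 1.1]{Z} proved that, for $G$ quasi-simple,
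\begin{equation}\label{MWZ}
c(\lam)\ge 2\quad\text{unless }\lam=\si,\text{ or }\lam=0\text{ and }G\in\{SL(2,p),\,SL(3,2)\}.
\end{equation}
(The last group occurs in \cite{MW} as $PSL(2,7)$.) Pellegrini and Zalesski \cite{PZ} studied the corresponding question for all characters of degree $|G|_p$ that vanish at the $p$-singular elements; see also \cite{MZ}. As for growth, Ballard \cite{Ba} bounded $c(\lam)$ from below by the length of an orbit of the Weyl group $W$ on the characters of a finite torus. His bound is at most $|W|$, and it is trivial if $\lam=0$ or if $G$ is untwisted and $q=2$. Zalesski \cite{Z} extended it to twisted groups and to Levi subgroups. He also showed that $c(\lam)\geq\ell$ for $\lam\ne\si$ in types $A_\ell$, $\ell>3$, and $E_\ell$ (untwisted). Levi subgroups with many small factors give bounds for $c(0)$ that are exponential in $\ell$. Lower bounds for the Frobenius kernels, in terms of orbit sums, are due to Sobaje \cite{So}.

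In the other direction one has the elementary bound $c(\lam)\le\dim L(\si-\lam)$, whose right hand side can be as large as $q^N$. Our main result says that this upper bound has the correct order of magnitude on the logarithmic scale.

\begin{theo}\label{main}
For every prime $p$ there is $\delta=\delta(p)>0$ with the following property. Let $G$ be a quasi-simple Chevalley group in characteristic $p$, let $\lam\in X_q$ and $\mu=\si-\lam$. If $G$ is $SL(2,p)$ or $SL(3,2)$, assume that $\lam\neq0$. Then
$$(\dim L(\mu))^{\delta}\ \le\ c(\lam)\ \le\ \dim L(\mu).$$
\end{theo}

The exponent does not depend on the type, the rank, the field or the weight. It has to depend on $p$, since $c(\lam)\le2$ for $SL(2,p)$. Although $\dim L(\mu)$ is unknown in general, the proof gives the answer explicitly: $\log c(\lam)$ is within a constant factor of the quantity $S(\mu)$ defined in \eqref{S}. For example, if $G=SL(n,q)$ and $\mu=\sum_{i,j}a_{ij}p^j\om_i$ with $0\le a_{ij}<p$, then $S(\mu)=\sum_{i,j}a_{ij}\log\binom ni$.

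For the trivial module we obtain a bound that is also uniform in $p$.

\begin{theo}\label{triv}
There is an absolute constant $\delta>0$ such that $c(0)\ge e^{\delta rN}$ for every quasi-simple Chevalley group $G$ other than $SL(2,p)$ and $SL(3,2)$. Hence
$$|G|_p^{\,1+\delta/\log p}\le\dim P(0)\le |G|_p^{\,2}.$$
\end{theo}

This has a consequence for decomposition matrices. (For earlier lower and upper bounds for Cartan invariants see \cite{KM} and \cite[\S6]{B6}, respectively.)

\begin{corol}\label{dec}
For every prime $p$ there is $\delta>0$ such that every Chevalley group $G$ of sufficiently large rank in characteristic $p$ has an ordinary irreducible character whose reduction modulo $p$ contains $1_G$ at least $|G|_p^{\delta}$ times. In particular, the first Cartan invariant of $G$ is at least $|G|_p^{2\delta}$.
\end{corol}

We now describe the method. The number $c(\lam)$ is the multiplicity of $L(\lam)$ in the reduction $\Gamma$ modulo $p$ of a Gelfand-Graev character. We do not try to locate simple modules in $\Gamma$. Instead we count the copies of a Weyl character $\chi(\nu)$ that $\Gamma$ contains, so that tensor products can be decomposed as in characteristic $0$. For untwisted $G$ and restricted $\nu$ one has the inequality of Brauer characters
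$$\chi(\nu+q\gamma)\ge\chi(\nu)\chi(\gamma),$$
and the right hand side may contain very many copies of a Weyl character close to $\chi(\nu)$. The weight $\nu+q\gamma$ is not restricted, but for a good choice of $\gamma$ it can be moved back into $X_q$ at a cost much smaller than this gain. Repeating the step leads from $\lam$ towards $\si$, and the gains multiply.

Sections \ref{sHC} and \ref{sGG} contain the tools. Section \ref{sT} treats the trivial module, and Section \ref{sF} treats all modules over a fixed field. In Section \ref{sL} we pass to large fields by means of the Chastkofsky-Jantzen formula. No knowledge of the characters of the simple modules is needed, and we make no attempt to optimize the constants.

\begin{notation}
Modules are over $k=\overline{\mathbb F}_p$, and we use \cite{J} for algebraic groups. We write $F$ as the standard $q$-th power map composed with a graph automorphism $\pi$. The subgroup $B=UT$ is a Borel subgroup of $G$, and $U$ is a Sylow $p$-subgroup. The simple roots and fundamental weights are $\alpha_i$ and $\om_i$, where $i$ runs over the set $I$ of nodes, numbered as by Bourbaki. The \emph{coordinates} of a weight $\nu=\sum\nu_i\om_i$ are the $\nu_i$. The longest element of $W$ is $w_0$. For $\lam\in X_q$ we always put $\mu=\si-\lam$. A node $i$ is a \emph{hole} of $\lam$ if $\mu_i\neq0$.

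For $\nu$ dominant, $\chi(\nu)$ is the Brauer character of the induced module $H^0(\nu)$ restricted to $G$. We write $\phi\le\phi'$ if $\phi'-\phi$ is a non-negative combination of irreducible Brauer characters of $G$. The $j$-th Frobenius twist is denoted by a superscript $[j]$, and duality by $*$. If $\pi^2=1$, then $\chi(\nu)^{[r]}=\chi(\pi\nu)$.

We call $G$ \emph{classical} if $\GG$ has type $A_{n-1}$, or type $B_n$, $C_n$ or $D_n$ with $n\ge5$. This defines $n$, and we then also write weights in terms of the usual vectors $\ep_1,\dots,\ep_n$. The letters $C$ and $\delta$ denote positive constants that may change from line to line. They are absolute unless a dependence on $p$ or $q$ is indicated. Logarithms are natural. We often use
\begin{equation}\label{binom}
i\log(n/i)\le\log\tbinom ni\le i\log(en/i)\qquad(1\le i\le n).
\end{equation}
\end{notation}

\section{Projective modules and the Harish-Chandra restriction}\label{sHC}

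Let $\Gamma$ be the Brauer character of $\Ind_U^Gk$. It agrees with every Gelfand-Graev character on the $p$-regular elements. The first lemma is well known.

\begin{lemma}\label{basic}
Let $\lam\in X_q$.
\begin{itemize}
\item[(1)] $c(\lam)$ is the multiplicity $[\Gamma:L(\lam)]$.
\item[(2)] $\Gamma\phi=\phi(1)\Gamma$ for every Brauer character $\phi$.
\item[(3)] $c(\lam)\le\dim L(\mu)$ and $c(0)\le c(\lam)\dim L(\lam)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) holds by Frobenius reciprocity, as $P(\lam)$ is free of rank $c(\lam)$ over $U$. (2) holds as $\Gamma$ vanishes at the non-identity $p$-regular elements. The projective module $St$ is a composition factor, hence a summand, of $L(\lam)\otimes L(\mu)$. So the projective module $St\otimes L(\mu)^*$ maps onto $L(\lam)$. Similarly, $P(\lam)\otimes L(\lam)^*$ maps onto $k$. This gives (3).
\end{proof}

For a $\pi$-stable subset $J\subset I$ let $P_J=U_JL_J$ be the standard parabolic subgroup of $G$, and let $G_J$ be the subgroup of $L_J$ generated by its unipotent elements. Set $M=L(\lam)^{U_J}$ and let $M'$ be the module of $U_J$-coinvariants of $L(\lam)$. By Smith's theorem (\cite{Sm}, \cite[2.8.11]{GLS}), $M$ is the sum of the weight spaces with weights in $\lam+\sum_{j\in J}\ZZ\alpha_j$. It is a direct summand of $L(\lam)|_{L_J}$, and it is the simple $G_J$-module with highest weight $\lam|_J$. Dually, $M'$ is given by the weights in $w_0\lam+\sum_{j\in J}\ZZ\alpha_j$, and its dual is the simple $G_J$-module with highest weight $(-w_0\lam)|_J$. We write $c_J$ for the function $c$ of the group $G_J$.

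Let $E^{\#G}$ be the module Harish-Chandra induced from an $L_J$-module $E$. Transitivity of induction gives
\begin{equation}\label{HC}
c(\lam)=\sum_E\,[E^{\#G}:L(\lam)]\;[\Ind_{U\cap L_J}^{L_J}k:E],
\end{equation}
where $E$ runs over the simple $L_J$-modules. The second factor is at least $c_J(E)$, as the projective cover of $E$ remains projective over $G_J$. By reciprocity, $L(\lam)$ is a quotient of $M^{\#G}$ and a submodule of $M'^{\#G}$. Therefore
\begin{equation}\label{levi}
c(\lam)\ge c_J(\lam),\qquad\text{and}\qquad c(\lam)\ge c_J(M)+c_J(M')\ \text{ if }M\not\cong M'.
\end{equation}
The first inequality is the parabolic descent of \cite{MW,Z}. The next two lemmas refine it.

\begin{lemma}\label{pascal}
Let $G=SL(n,q)$. If $\lam_h\ne\lam_{h+1}$, then $c(\lam)\ge\binom{n-1}{h}$.
\end{lemma}

\begin{proof}
Write $c[a,b]$ for $c_J(\lam)$ with $J=\{a,\dots,b\}$. Let $a\le h<b$, and remove the node $a$ from this interval. The corresponding modules $M$ and $M'$ have highest weights $(\lam_{a+1},\dots,\lam_b)$ and $(\lam_a,\dots,\lam_{b-1})$. These differ, since $\lam$ is not constant on the interval. So $c[a,b]\ge c[a+1,b]+c[a,b-1]$ by \eqref{levi}. By induction, $c[a,b]\ge\binom{b-a+1}{b-h}$ whenever $a\le h+1$ and $b\ge h$, the cases $a=h+1$ and $b=h$ being trivial.
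\end{proof}

\begin{lemma}\label{double}
Let $\lam\ne\si$. Suppose that $I\setminus J$ is a $\pi$-orbit that is stable under $-w_0$ and contains no hole of $\lam$. Then $c(\lam)\ge2c_J(\lam)$.
\end{lemma}

\begin{proof}
We first show that $\widehat U=\sum_{u\in U_J}u$ annihilates $L(\lam)$. Otherwise $\widehat UL(\lam)$ is a non-zero $L_J$-submodule of $M$, so it is the whole $U_J$-socle $M$. Then $L(\lam)$ is free over $U_J$. Let $K$ be a $\pi$-orbit containing a hole. The Sylow $p$-subgroup $U\cap G_K$ of $G_K$ is a root subgroup of the BN-pair of $G$. It is conjugate to a subgroup of $U_J$, because each orbit of roots of the BN-pair spans the reflection representation and is closed under negation. So $L(\lam)$ is projective over $G_K$. This is false, as its summand $L(\lam)^{U_K}$ is a simple module other than the Steinberg module of $G_K$.

As $-w_0$ induces an automorphism of $G_J$, we have $c_J(M')=c_J(\lam)$. By \eqref{HC} and \eqref{levi}, we only have to exclude the case where $M\cong M'$ and $[M^{\#G}:L(\lam)]=1$. In this case let $\pr:L(\lam)\to M'\cong M$ be the projection. The composite of the embedding $L(\lam)\to M^{\#G}$ and the surjection $M^{\#G}\to L(\lam)$ is then an automorphism. It is given by
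$$v\mapsto\sum_{x\in G/P_J}x\cdot\pr(x^{-1}v).$$
Take for $v$ a highest weight vector, and let $x\in UwP_J$ with $w\in W^F$. If $\pr(x^{-1}v)\ne0$, then $w^{-1}\lam$ is a weight of $M'$ of the same length as $w_0\lam$. So $w^{-1}\lam\in W_Jw_0\lam$. The stabilizer of $\lam$ lies in $W_J$, hence $w\in W_Jw_0W_J$. As $w_0$ normalizes $W_J$, the parabolic subgroup $xP_Jx^{-1}$ is opposite to $P_J$ and meets $U_J$ trivially. So the cosets that contribute to the sum form regular $U_J$-orbits. Since $U_J$ fixes $v$, the sum lies in $\widehat UL(\lam)=0$, a contradiction.
\end{proof}

\section{Gelfand-Graev characters and Weyl characters}\label{sGG}

For a dominant weight $\nu$ let $m(\nu)$ be the largest real number $m$ such that $m\chi(\nu)\le\Gamma$. By Lemma \ref{basic}(1),
$$c(\lam)\ge m(\lam)\qquad(\lam\in X_q).$$
The next lemma is essentially known. Part (1) goes back to Wong \cite{Wo}, and part (2) follows from the theorem of Andersen and Haboush. We include the short proof.

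\begin{lemma}\label{embed}
Let $\nu\in X_q$, and let $\gamma$ be dominant.
\begin{itemize}
\item[(1)] $\chi(\nu)\le\psi^{\#G}$, where $\psi$ is the character of $T$ given by $\nu$. In particular, $m(\nu)\ge1$.
\item[(2)] $\chi(\nu+q\gamma)\ge\chi(\nu)\chi(\gamma)^{[r]}$.
\end{itemize}
\end{lemma}

\begin{proof}
View the induced modules as subspaces of the integral domain $k[\GG]$. Restricting functions to $G$ maps $H^0(\nu)$ to the module induced from $\psi$ on the Borel subgroup opposite to $B$. Multiplication of functions maps $H^0(\nu)\otimes H^0(\gamma)^{[r]}$ to $H^0(\nu+q\gamma)$. It suffices to show that both maps are injective.

Let $\nu=\si$. The first map is non-zero, and $H^0(\si)=St$ is simple for $G$. The second is a non-zero map between two modules isomorphic to $H^0(\si+q\gamma)$ \cite[II.3.19]{J}, whose endomorphisms are scalars. So both are injective. The general case follows on multiplying by a non-zero element of $H^0(\si-\nu)$.
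\end{proof}

Products of Weyl characters decompose as in characteristic $0$. By \cite[Theorem 2.1]{PRV}, $\chi(\nu+y)$ occurs in $\chi(\nu)\chi(\gamma)$ provided that $\nu+y$ is dominant and
\begin{equation}\label{PRV}
y\text{ is a weight of }H^0(\gamma),\text{ and no }y+(\nu_i+1)\alpha_i\text{ is one.}
\end{equation}
Condition \eqref{PRV} holds automatically if $y\in W\gamma$ and $\nu+y$ is dominant. For any weight $\eta$, let $\eta^+$ be its dominant conjugate and put $D(\eta)=\dim H^0(\eta^+)$. Note that $D(-\eta)=D(\eta)$.

\begin{lemma}\label{moves}
Let $\kappa,\nu,\gamma$ be dominant.
\begin{itemize}
\item[(1)] $m(\kappa)\ge m(\nu)/D(\kappa-\nu)$.
\item[(2)] If $\nu\in X_q$ and $\chi(\nu)\chi(\gamma)^{[r]}\ge a\chi(\kappa)$, then $m(\kappa)\ge a\,m(\nu+q\gamma)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\phi=\chi((\kappa-\nu)^+)$. By \eqref{PRV} and Lemma \ref{basic}(2),
$$m(\nu)\chi(\kappa)\le m(\nu)\chi(\nu)\phi\le\Gamma\phi=D(\kappa-\nu)\Gamma.$$
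This is (1), and (2) follows from Lemma \ref{embed}(2).
\end{proof}

We have $D(\gamma+\gamma')\le D(\gamma)D(\gamma')$ for dominant $\gamma,\gamma'$. Suppose that $G$ is classical and that $\eta=\sum a_i\ep_i$ with $a_i\in\ZZ$, $|a_i|\le K$, where at most $t\le n$ of the $a_i$ are non-zero. Then $\eta^+$ is a sum of at most $2K$ dominant weights, each of which is a highest weight in an exterior power of degree at most $t$ of the natural complex module or its dual. Hence
\begin{equation}\label{D1}
D(\eta)\le\tbinom{2n+1}{t}^{2K}.
\end{equation}
In the same way, in type $A_{n-1}$ and with $0\le a_i\le K$,
\begin{equation}\label{D2}
D(\eta)\le2^{Kn},\qquad\text{and}\qquad D(\eta)\le\tbinom nt^K\ \text{ if }t\le n/2.
\end{equation}

\begin{lemma}\label{orbit}
Let $G=SL(n,q)$ and $1\le j\le n/2$. Then $m(\si-\om_j)\ge\frac1{17}\binom nj^{1/2}$.
\end{lemma}

\begin{proof}
Let $q>2$. We have $\Gamma=\sum_\psi\psi^{\#G}$, the sum being over the characters of $T$, and $\psi^{\#G}$ depends only on the $W$-orbit of $\psi$. The weight $\si$ is trivial on $T$. Two distinct weights in $W\om_j$ can agree on $T$ only if they correspond to complementary subsets of $\{1,\dots,n\}$. So $m(\si-\om_j)\ge\frac12\binom nj$ by Lemma \ref{embed}(1).

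Let $q=2$, let $V=\mathbb F_2^n$ and $s=n-1$. We use the classical comparison of the functions on $V$ with the exterior algebra. The eigenvalues $x_i$ of an element $g$ of odd order are permuted by squaring. So their complex lifts satisfy $\prod(1+x_i)=|C_V(g)|$. Thus the permutation character $\Pi$ of $G$ on $V^s$ takes the value $\prod(1+x_i)^s$ at $g$. By the dual Cauchy identity \cite[I.4]{Mac}, $\Pi\ge d\,\chi(\rho-\om_j)$. Here $d$ is the Weyl dimension, for $GL(s)$, of the conjugate partition $(n-1,\dots,j+1,j-1,\dots,1,0)$. With $t=s-j$, Weyl's formula gives
$$d=2^{\binom s2}\prod_{1\le a\le t<b\le s}\Big(1+\frac1{2(b-a)}\Big)\ge2^{\binom s2}\prod_{1\le a\le t<b\le s}\Big(1+\frac1{b-a}\Big)^{1/2}=2^{\binom s2}\binom sj^{1/2}.$$
The orbits of $s$-tuples of rank $i$ correspond to the subspaces of codimension $i$ in $\mathbb F_2^s$, so there are at most $4\cdot2^{i(s-i)}$ of them. The stabilizer of a suitable point in such an orbit contains a subgroup of index $2^{\binom i2}$ in $U$. Therefore
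$$\Pi\le4\sum_{i=0}^s2^{i(s-i)+\binom i2}\,\Gamma=4\cdot2^{\binom s2}\sum_{i=0}^s2^{-\binom{s-i}2}\,\Gamma\le12\cdot2^{\binom s2}\,\Gamma.$$
As $\binom sj\ge\frac12\binom nj$, the result follows.
\end{proof}

\section{The projective cover of the trivial module}\label{sT}

\begin{propo}\label{zero}
For every Chevalley group, $\log c(0)\ge\delta N-C$. For $G=SL(n,q)$ one has $\log_2c(0)\ge n^2/36-Cn\log n$.
\end{propo}

\begin{proof}
The first claim is trivial in bounded rank. A classical group has a subgroup $G_J\cong SL(n',q)$ or $SL(n',q^2)$ with $n'\ge\lfloor n/2\rfloor$. So by \eqref{levi} it suffices to prove the second claim, and we may assume $n\geq10$.

Put $t_0=\lfloor(n-4)/6\rfloor$ and $\gamma_i=\om_i+\om_{n-i}$. Define
$$\kappa^1=(q+1)\gamma_3-\alpha_3-\alpha_{n-3},\qquad\kappa^t=\kappa^{t-1}+q\gamma_{3t}-\alpha_{3t}-\alpha_{n-3t}\quad(2\le t\le t_0).$$
Since $q\om_i-\alpha_i=\om_{i-1}+(q-2)\om_i+\om_{i+1}$, all these weights lie in $X_q$. Also $D(\alpha_{3t}+\alpha_{n-3t})\le n^4$. As $\chi(\gamma_3)^2\ge\chi(0)$, Lemma \ref{moves} gives
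\begin{equation}\label{chain}
m(0)\ge n^{-4}m(\kappa^1),\qquad m(\kappa^{t-1})\ge a_t\,n^{-4}m(\kappa^t).
\end{equation}
Here $a_t$ is the multiplicity of $\chi(\kappa)$ in $\chi(\kappa)\chi(\gamma_i)$, for $\kappa=\kappa^{t-1}$ and $i=3t$.

Cut $\{1,\dots,n\}$ into intervals, called \emph{segments}, at the nodes where $\kappa$ is non-zero. By Pieri's rule the multiplicity of $\chi(\kappa)$ in $\chi(\kappa)\chi(\om_j)\chi(\om_{n-j})$ is the number $N_j$ of $y\in W\om_j$ with $\kappa+y$ dominant. Thus
\begin{equation}\label{seg}
\sum_jN_jx^j=\prod_b(1+x+\dots+x^b),
\end{equation}
where $b$ runs over the lengths of the segments. Now
$$\chi(\gamma_i)=\chi(\om_i)\chi(\om_{n-i})-\chi(\om_{i-1})\chi(\om_{n-i+1}),$$
so $a_t=N_i-N_{i-1}$. This is the multiplicity of $S^{n-2i}$ in $\bigotimes_bS^b$, where $S^b$ is the irreducible $SL(2,\mathbb C)$-module of dimension $b+1$.

The segments are placed symmetrically. The middle one has length $n-2i+4$. There are at least $2t-2$ on each side of it, and the outermost have length $2$. Hence
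$$\textstyle\bigotimes_bS^b=S^{n-2i+4}\otimes S^2\otimes S^2\otimes Y\otimes Y,\qquad\dim Y\ge2^{2t-3}.$$
The product of the first three factors contains $S^{n-2i}$. The irreducible summands of $Y$ have dimension at most $n$, so the space of invariants in $Y\otimes Y$ has dimension at least $2^{2t-3}/n$. Thus $a_t\ge2^{2t-3}/n$. Since $m(\kappa^{t_0})\ge1$, we obtain from \eqref{chain} that $c(0)\ge m(0)\ge2^{(t_0-1)^2}n^{-5t_0}$.
\end{proof}

\begin{corol}\label{dense}
For every $q$ there is $\theta>0$ with the following property. If $G$ is classical, $n$ is large and $\lam\in X_q$ has fewer than $\theta n$ non-zero coordinates, then $\log c(\lam)\ge\delta n^2$.
\end{corol}

\begin{proof}
We have $\dim L(\lam)\le\prod D(\om_i)^{\lam_i}\le2^{(2n+1)q\theta n}$. Apply Lemma \ref{basic}(3) and Proposition \ref{zero}.
\end{proof}

\section{Chevalley groups over a fixed field}\label{sF}

We measure weights by a linear form $z$, and write $z_i=z(\om_i)$. In type $A_{n-1}$ let $z_i=\log\binom ni$. For the other classical groups let $z(\ep_i)=\log\frac{2n-i}{i}$, so that $z(\ep_1+\dots+\ep_i)=\log\binom{2n-1}i$. For the finitely many remaining root systems let $z(\alpha_i)=1$. In every case $z$ is $\pi$-invariant, and one checks directly that
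\begin{equation}\label{z}
z(\alpha_i)\ge0,\quad z_i\ge\tfrac12,\quad\log D(\om_i)\le Cz_i,\quad\sum_ie^{-z_i}\le C,\quad z(\rho)\le CN.
\end{equation}
(In type $A$ the first inequality is the log-concavity of the binomial coefficients.)

Throughout this section $q$ is fixed, and \emph{all constants may depend on $q$}. We write $x\lesssim y$ for $x\le C(y+1)$, and put
$$\Lambda=\log c(\lam),\qquad Z=\sum_{i\text{ a hole of }\lam}z_i.$$

\begin{theo}\label{fixed}
For all Chevalley groups over the field of $q$ elements and all $\lam\in X_q$, we have $Z\lesssim\Lambda$.
\end{theo}

This is trivial in bounded rank, so we assume that $G$ is classical and $n$ is large. We first treat the holes in two special positions.

\subsection{Holes near the middle node or the last node}
Put $n_0=n/2$ in type $A$, and $n_0=n$ in types $B$, $C$, $D$. The \emph{window} is the set of nodes $i$ with $|i-n_0|\le\beta n$, where $\beta$ is given by the next lemma.

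\begin{lemma}\label{window}
There is $\beta=\beta(q)$, with $0<\beta\le1/8$, such that the number $s$ of holes in the window satisfies $ns\lesssim\Lambda+n$.
\end{lemma}

\begin{proof}
By Corollary \ref{dense} we may assume that $\lam$ has at least $\theta n$ non-zero coordinates. Let $\om=\om_{\lfloor n/2\rfloor}$ in type $A$, and $\om=\om_n$ otherwise. Let $\kappa\in X_q$ satisfy $\kappa_i\ge\lam_i$ for all $i$.

We claim that $\chi(\kappa)\chi(\om)$ has at least $b_0=2^{\theta n-3}/(n+1)$ distinct Weyl constituents. In type $A$ their number is the central coefficient of the polynomial \eqref{seg}. That polynomial is symmetric and unimodal, and its value at $1$ is at least $2^{\theta n}$, so the claim holds. In the other types $\om=t(\ep_1+\dots+\ep_n)$ with $t\in\{\frac12,1\}$. Let $E$ be a set of even size consisting of nodes $i\le n-2$ with $\kappa_i>0$. Then $y=\om-\sum_{i\in E}\ep_i$ is a weight of $H^0(\om)$, and $\kappa+y$ is dominant. For every $i$, the coefficient of $\ep_i$ in $y+(\kappa_i+1)\alpha_i$ exceeds $t$. So \eqref{PRV} holds, and there are at least $2^{\theta n-3}$ choices for $E$. This proves the claim.

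Put $\gamma=\pi\om$ and $\gamma'=-w_0\om$; both are fundamental weights. By Lemma \ref{embed}(2) and the claim,
$$\chi(\kappa)\chi(\gamma+q\gamma')^{[r]}\ge\chi(\kappa)\chi(\om)\chi(\om)^*\ge b_0\,\chi(\kappa).$$
Hence $m(\kappa)\ge b_0\,m(\nu)$, where $\nu=\kappa+q\gamma+q^2\gamma'$, by Lemma \ref{moves}(2).

Let $K=q+q^2$ in types $A$, $C$, and $K=(q+q^2)/2$ in types $B$, $D$. Suppose that $\kappa$ has $K$ distinct holes $i\le n-2$ in the window. Let $\kappa'\in X_q$ be obtained from $\kappa$ by adding the corresponding $\om_i$. Then $\nu-\kappa'=\sum a_i\ep_i$ with integers $|a_i|\le2q^2$, of which at most $3\beta n$ are non-zero. By \eqref{D1} and \eqref{binom}, we can choose $\beta$ so small that $D(\nu-\kappa')\le2^{\theta n/4}$. Lemma \ref{moves}(1) then gives $m(\kappa)\ge2^{\theta n/2}m(\kappa')$ for large $n$.

Starting from $\lam$, this step can be carried out at least $\lfloor(s-2)/K\rfloor$ times. The last weight is restricted, so its value of $m$ is at least $1$. The lemma follows.
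\end{proof}

\subsection{Holes near the first node}
Put $\tau=e^{-10-8q}$.

\begin{lemma}\label{end}
Let $G=SL(n,q)$ and $\lam\ne\si$. Suppose that the largest hole $a$ of $\lam$ satisfies $a\le\tau n$. Then
$$\log m(\lam)\ge z(\mu)/4q-(2q+1)z_a-3.$$
\end{lemma}

\begin{proof}
Write $\mu=\om_{h_1}+\dots+\om_{h_s}$ with $a=h_1\ge\dots\ge h_s$. Set the first term aside. Divide the others into consecutive \emph{groups} of $q$ terms, leaving fewer than $q$ terms over. Let $g_t=h_{qt+1}$ be the smallest index in the $t$-th group. No index occurs $q$ times, so $g_1>g_2>\cdots$. Moreover,
\begin{equation}\label{zmu}
z(\mu)\le(q+1)z_a+q\sum_tz_{g_t}.
\end{equation}
Collect consecutive groups into \emph{batches}, closing a batch as soon as the sum of its $g_t$ reaches $n/4$. The groups that remain, possibly none, form the \emph{last batch}.

For a given batch let $g$ run over its numbers $g_t$, and put
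$$\gamma=\sum\om_g,\qquad b=\sum g,\qquad Y=\sum g\log(en/g).$$
Then $a+b\le n/2$, $Y\ge z(\gamma)$ and $Y\ge(10+8q)b$. View $\gamma$ as a partition of $b$ with columns of the distinct lengths $g$. Every hook starting in the column of length $g$ has length less than $2g$. So the number $f$ of standard tableaux of shape $\gamma$ satisfies
\begin{equation}\label{hook}
f\ge b!\Big/\prod(2g)^g.
\end{equation}

We process the batches in order. At each stage, $\kappa\in X_q$ is the sum of $\lam$ and all terms $\om_h$ from the earlier batches. Thus $\kappa_a\le q-2$, and $\kappa_i=q-1$ for $i>a$. Put
$$y=\ep_{a+1}+\dots+\ep_{a+b}=\om_{a+b}-\om_a,\qquad\nu=\kappa-y+q\gamma.$$
Then $\kappa-y\in X_q$. The skew diagram $\kappa/(\kappa-y)$ consists of $b$ boxes in distinct rows and columns. By the Littlewood-Richardson rule, $\chi(\kappa)$ occurs $f$ times in $\chi(\kappa-y)\chi(\gamma)$. So $m(\kappa)\ge f\,m(\nu)$ by Lemma \ref{moves}(2).

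Let $\eta$ be the sum of the differences $\om_h-\om_{g}$, where $\om_h$ runs over the terms in the batch and $g$ is the smallest index in the group of $\om_h$. Different groups involve disjoint sets of vectors $\ep_i$. Hence $\eta=\sum_{i\le a}a_i\ep_i$ with $0\le a_i\le q$. Also $\kappa'=\nu+y+\eta$ is the sum of $\kappa$ and the terms in the batch.

Suppose that the batch is not the last one. Then $b\ge n/4$. By \eqref{hook},
$$\log f\ge\sum g\log(n/8eg)\ge Y-5b.$$
By \eqref{D2}, $\log D(y+\eta)\le qn\le4qb$. Lemma \ref{moves}(1) yields
$$\log m(\kappa)\ge\log m(\kappa')+Y-(5+4q)b\ge\log m(\kappa')+z(\gamma)/2.$$

Now consider the last batch, for which $b<n/4$. The weight $(\si-\om_{a+b})-\nu$ is the sum of $\eta$ and the terms left over. It has the form $\sum_{i\le a}a_i\ep_i$ with $0\le a_i\le2q$. So $\log m(\nu)\ge\log m(\si-\om_{a+b})-2qz_a$ by \eqref{D2} and Lemma \ref{moves}(1). By \eqref{hook},
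$$f\tbinom nb\ge\prod(3n/8g)^g\ge e^{Y-2b}\ge e^{Y/2}.$$
As $f\ge1$ and $\binom n{a+b}\ge\binom nb$, Lemma \ref{orbit} gives $f\,m(\si-\om_{a+b})\ge e^{Y/4}/17$. Therefore $\log m(\kappa)\ge z(\gamma)/4-2qz_a-3$.

Adding up, we get $\log m(\lam)\ge\frac14\sum_tz_{g_t}-2qz_a-3$. Now use \eqref{zmu}.
\end{proof}

\subsection{Groups $SL(n,q)$}
We prove Theorem \ref{fixed} for these groups. We may assume $\lam\ne\si$. Duality reverses the diagram and preserves $c$. Put $\tau'=\tau/3$. Let $s$ be the number of holes in $[\tau'n,(1-\tau')n]$, and let $z_*$ be the largest $z_i$ with $i$ a hole.

(1) \emph{We have $ns\lesssim\Lambda+n$.} Put $n'=2\lfloor\tau'n\rfloor$. Each node $j$ in $[\tau'n,(1-\tau')n]$ is the middle node of a subgroup $G_J\cong SL(n',q)$. The windows of a bounded number of these subgroups cover all such nodes. So one of the windows contains at least $\delta s$ holes. Apply \eqref{levi} and Lemma \ref{window}.

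(2) \emph{We have $z_*\lesssim\Lambda$.} Let $z_*=z_h$ with $h$ a hole. By duality we may assume $h\le n/2$. If $h<\lfloor n/2\rfloor$, then $h+1$ is not a hole. So $c(\lam)\ge\binom{n-1}h\ge\frac12\binom nh$ by Lemma \ref{pascal}. Let $h=\lfloor n/2\rfloor$. As $z_*\le n$, it suffices to show that $n\lesssim\Lambda$. If $\lam$ is not constant on $[n/4,n/2]$, then $c(\lam)\ge2^{n/4}$ by Lemma \ref{pascal}. Otherwise all nodes in this interval are holes, and (1) gives $n^2\lesssim\Lambda+n$, which suffices.

If $s>0$, then $n\lesssim z_*$. So (1) and (2) give $ns\lesssim\Lambda$ in every case. This bounds the contribution to $Z$ of the holes counted by $s$.

(3) By duality it remains to bound the sum $Z_0$ of the $z_i$ over the holes $i<\tau'n$. We may assume that there is such a hole. Pass to the subgroup $G_J\cong SL(n',q)$ on the first $n'-1$ nodes, where now $n'=\lfloor n/2\rfloor$. Let $\lam'$ be obtained from $\lam|_J$ by raising to $q-1$ all coordinates at nodes $i\ge\tau'n$. By \eqref{levi} and Lemma \ref{moves}(1), with $m$ computed for $G_J$,
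$$\Lambda\ge\log m(\lam|_J)\ge\log m(\lam')-qns.$$
Lemma \ref{end} applies to $\lam'$. For $i<\tau'n$ we have $z_i/2\le\log\binom{n'}i\le z_i$ by \eqref{binom}. Hence $Z_0\lesssim\Lambda+ns+z_*\lesssim\Lambda$. \qed

\subsection{The other classical groups}
In types $B$, $C$, $D$, twisted or not, the nodes $1,\dots,n-2$ give a subgroup $G_J\cong SL(n',q)$ with $n'=n-1$. If $G=SU(n,q)$, put $n'=\lfloor n/2\rfloor$. The nodes $i$ and $n-i$ with $i<n'$ then give $G_J\cong SL(n',q^2)$, and the restriction of $\lam$ has coordinates $\lam_i+q\lam_{n-i}$.

In all cases a hole of $\lam$ outside the window gives a hole $i$ for $G_J$, and at most two holes give the same $i$. By \eqref{binom}, the value of $z$ at the original hole is at most $C\log\binom{n'}i$. By \eqref{levi} and the case of the linear groups, over $q$ or $q^2$, these holes contribute $\lesssim\Lambda$ to $Z$. We are done if the window contains no hole. Otherwise Lemma \ref{window} gives $Z\lesssim\Lambda+n$, and it remains to show that $n\lesssim\Lambda$.

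If $\lam$ has at least $n/8$ holes, then $Z\ge\delta n^2$ by \eqref{binom}, and $n\lesssim\Lambda$ follows. If it has fewer, remove the $\pi$-orbits of the nodes $1,2,\dots,\lfloor n/4\rfloor$ one after another. At each step the group is of the same kind as $G$, the weight still has a hole, and the orbit removed is stable under $-w_0$. At least $n/8-1$ of these orbits contain no hole. By Lemma \ref{double} and \eqref{levi}, $c(\lam)\ge2^{n/8-1}$. This completes the proof of Theorem \ref{fixed}. \qed

\section{Chevalley groups over large fields}\label{sL}

Write $\lam=\sum_{j<r}p^j\lam^{(j)}$ with $p$-restricted digits $\lam^{(j)}$. The digits of $\mu$ are then $\mu^{(j)}=(p-1)\rho-\lam^{(j)}$. Set
\begin{equation}\label{S}
S(\mu)=\sum_{j=0}^{r-1}z(\mu^{(j)}).
\end{equation}
By Steinberg's tensor product theorem and \eqref{z},
\begin{equation}\label{upper}
\log\dim L(\mu)\le CS(\mu).
\end{equation}

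Let $Q_r(\lam)$ be the projective cover of $L(\lam)$ over the $r$-th Frobenius kernel of $\GG$, and put $d_r(\lam)=\dim Q_r(\lam)/q^N$. By \cite[II.11.4, II.11.8, II.11.15]{J},
\begin{equation}\label{Q}
d_r(\lam)=\prod_jd_1(\lam^{(j)}),\qquad\text{and}\qquad d_1(\lam^{(j)})\ge2\ \text{ if }\mu^{(j)}\ne0.
\end{equation}
Chastkofsky \cite{Ch} and Jantzen \cite{J81} expressed the character of $Q_r(\lam)$ in terms of those of the modules $P(\nu)$; see also \cite[Chapter 10]{Hu} and \cite{BNP}. Their formula is an identity of characters. It holds for all $p$, and \cite{J81} includes the twisted groups. On taking degrees it reads
\begin{equation}\label{CJ}
d_r(\lam)=\sum_{\gamma\text{ dominant}}\ \sum_{\nu\in X_q}\,[L(\nu)\otimes L(\gamma):L(\lam)\otimes L(\gamma)^F]_{\GG}\;c(\nu).
\end{equation}
Here $L(\gamma)^F$ is the pull-back along $F$, and the brackets are composition multiplicities for $\GG$. The term $\gamma=0$ shows that $d_r(\lam)\ge c(\lam)$. The next lemma bounds the loss in the opposite direction.

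\begin{lemma}\label{compare}
With an absolute constant $C$,
$$\log c(\lam)\ge\log d_r(\lam)-C\Big(1+\frac{S(\mu)}{r(p-1)}\Big).$$
\end{lemma}

\begin{proof}
Over $G$ we have $L(\gamma)^F\cong L(\gamma)$, and $L(\lam)$ is a composition factor of $L(\lam)\otimes L(\gamma)\otimes L(\gamma)^*$. So the inner sum in \eqref{CJ} is at most
$$\sum_\nu\,[L(\nu)\otimes L(\gamma)\otimes L(\gamma)^*:L(\lam)]_G\;c(\nu)=(\dim L(\gamma))^2\,c(\lam),$$
by Lemma \ref{basic}(1) and (2). Suppose that the inner sum is non-zero. Comparing highest weights and using \eqref{z}, we get $z(\lam)+qz(\gamma)\le z(\si)+z(\gamma)$. That is, $z(\gamma)\le x$, where $x=z(\mu)/(q-1)$. By \eqref{z}, each such $\gamma$ has $\dim L(\gamma)\le e^{Cx}$, and the number of them is at most
$$e^x\sum_{\gamma\text{ dominant}}e^{-z(\gamma)}=e^x\prod_i(1-e^{-z_i})^{-1}\le Ce^x.$$
Hence $\log d_r(\lam)\le\log c(\lam)+C(1+x)$.

Twisting $L(\lam)$ by the field automorphism of $G$ permutes the digits of $\lam$ cyclically, up to applying a power of $\pi$ to one of them. This changes none of $c(\lam)$, $d_r(\lam)$ and $S(\mu)$. The average of $x$ over $r$ successive twists is $S(\mu)/r(p-1)$. So we may assume that $x$ is at most this number.
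\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
The upper bound is Lemma \ref{basic}(3). In this proof constants may depend on $p$. Apply Theorem \ref{fixed} and \eqref{CJ} to the untwisted group $\GG(\mathbb F_p)$. This gives $\log d_1(\lam^{(j)})\ge\delta z(\mu^{(j)})-C$. By the second part of \eqref{Q}, the term $C$ can be dropped after decreasing $\delta$. Summing over $j$, we obtain $\log d_r(\lam)\ge\delta S(\mu)$.

By Lemma \ref{compare}, there is $r_0=r_0(p)$ such that
\begin{equation}\label{lower}
\log c(\lam)\ge\delta S(\mu)-C
\end{equation}
for $r\ge r_0$, with a smaller $\delta$. There are only finitely many fields with $r<r_0$. For these, \eqref{lower} follows from Theorem \ref{fixed}, since $S(\mu)\le z(\mu)\le(q-1)Z$.

The theorem is trivial for $\lam=\si$. In the remaining cases $c(\lam)\ge2$ by \eqref{MWZ}, so the term $C$ in \eqref{lower} can be dropped too. Now use \eqref{upper}.
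\end{proof}

\begin{proof}[Proof of Theorem $\ref{triv}$]
We argue in the same way, but with absolute constants. Proposition \ref{zero}, \eqref{Q} and \eqref{CJ} give $\log d_1(0)\ge\delta N$. For $\lam=0$ we have $S(\mu)/r(p-1)=z(\rho)\le CN$. So $\log c(0)\ge\delta rN-CN$ by Lemma \ref{compare}, which suffices when $r$ exceeds an absolute constant. For the other values of $r$, Proposition \ref{zero} gives $\log c(0)\ge\delta rN-C$, and we conclude by \eqref{MWZ}. The upper bound is Lemma \ref{basic}(3).
\end{proof}

\begin{proof}[Proof of Corollary $\ref{dec}$]
Let $d_\zeta$ be the multiplicity of $1_G$ in the reduction of the ordinary irreducible character $\zeta$, and let $d=\max d_\zeta$. The group $G$ has at most $27.2\,q^\ell$ conjugacy classes \cite[Theorem 1.1]{FG}, and $|G|\le q^{2N}(2q)^\ell$. By the Cauchy-Schwarz inequality,
$$c(0)\,q^N=\sum_\zeta d_\zeta\,\zeta(1)\le d\,(27.2\,q^\ell\,|G|)^{1/2}\le6d\,(2q)^\ell q^N.$$
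As $N\ge\ell^2/2$, Theorem \ref{triv} gives $d\ge e^{\delta rN/2}$ once $\ell$ is large in terms of $p$. Finally, the first Cartan invariant is $\sum d_\zeta^2\ge d^2$.
\end{proof}

\end{document}
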